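# Classical solutions of the Landau equation with rough data: a short proof by velocity averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henderson, Snelson and Tarfulea constructed classical solutions of the inhomogeneous Landau equation with soft potentials from bounded measurable data decaying like $|v|^{-k}$, with $k>\max\{5,15/(5+\gamma)\}$. We give a short proof based on three explicit barriers, the $L^2$ averaging lemma and one Duhamel formula. It requires no nonlinear existence theory for smooth data, no De Giorgi–Nash–Moser Hölder estimate, and no quoted Schauder estimate. It works for all $k>5+\gamma$, the full range in which the coefficients are finite.

## 1. The result

Fix $\gamma\in[-3,0)$ and $a_\gamma>0$, and let $Y=\partial_t+v\cdot\nabla_x$, with $x,v\in\mathbb R^3$. Unlabelled derivatives act on $v$. For $g=g(v)$ put
$$
a^g=a_\gamma\big(|z|^\gamma(|z|^2I-z\otimes z)\big)*g,\qquad b^g_i=-\partial_ja^g_{ij}=2a_\gamma(|z|^\gamma z_i)*g,\qquad c^g=\nabla\cdot b^g .
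$$
Thus $c^g$ is a positive multiple of $|z|^\gamma*g$, or of $g$ if $\gamma=-3$. With $(a,b,c)=(a^f,b^f,c^f)$, the Landau equation is
$$
Yf=a:D^2f+cf=\nabla\cdot(a\nabla f+bf)=\partial_{ij}(a_{ij}f)+2\nabla\cdot(bf).\tag{1.1}
$$

Write $\langle v\rangle=(1+|v|^2)^{1/2}$, $\|g\|_{L^{p,m}}=\|\langle v\rangle^mg\|_{L^p}$ and $\|g\|_m=\|g\|_{L^{\infty,m}}$. A function $f_{\rm in}\ge0$ is *well distributed* if there are $\delta_0,r_0,R_0>0$ such that, for each $x$, we have $f_{\rm in}\ge\delta_0$ on some ball $B_{r_0}(x_*,v_*)$ with $|x_*-x|<R_0$ and $|v_*|<R_0$. Finally, with norms over $[0,t)\times\mathbb R^6$, let
$$
\Psi(t)=\begin{cases}\|f\|_{L^\infty_{t,x}L^{1,2}_v},&\gamma>-2,\\ \|f\|_{L^\infty_{t,x}L^1_v}+\|f\|_{L^\infty_{t,x}L^p_v},&\gamma\le-2,\end{cases}
$$
where $p>3/(3+\gamma)$, and $p=\infty$ if $\gamma=-3$.

**Theorem.** *Let $k>5+\gamma$, and let $f_{\rm in}\geq0$ be well distributed with $\|f_{\rm in}\|_k\le K$. There are $T=T(\gamma,k,K)>0$ and $f\ge0$ with the following properties.*

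**(i)** *On $[0,T]$ we have $\|f(t)\|_k\le C(\gamma,k)K$. The functions $f,\nabla f,D^2f,Yf$ are locally Hölder continuous on $(0,T]\times\mathbb R^6$, with an exponent depending only on $\gamma,k$, and $f$ solves (1.1) classically. In particular, $f$ belongs locally to a kinetic Hölder space $C^{2,\alpha}_{\rm kin}$.*

**(ii)** *For $\phi\in C_c^\infty([0,T)\times\mathbb R^6)$,*
$$
\int_{\mathbb R^6} f_{\rm in}\,\phi(0)+\int_0^T\!\!\int_{\mathbb R^6}\big(f\,Y\phi-(a\nabla f+bf)\cdot\nabla\phi\big)=0.\tag{1.2}
$$
*If $k\ge5$, this holds for every $\phi$ supported in $[0,T)\times K_x\times\mathbb R^3$, with $K_x$ compact, such that $\phi\in C_tL^{2,q}$, $Y\phi\in L^{2,q}$ and $\nabla\phi\in L^{2,1+\gamma/2}$ for some $q>-7/2$.*

**(iii)** *The solution extends classically to a maximal interval $[0,T_E)$, meaning that either $T_E=\infty$ or $\|f(t)\|_k$ is unbounded as $t\uparrow T_E$. For all $M,m\ge0$ there is $k_*=k_*(\gamma,M,m)$ such that, if $f_{\rm in}\in L^{\infty,k_*}$, then*
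$$
\partial_t^j\partial_x^\mu\partial_v^\nu f\in (C\cap L^{\infty,m})([\tau,\bar T]\times\mathbb R^6)
$$
*whenever $2j+3|\mu|+|\nu|\le M$ and $0<\tau<\bar T<T_E$.*

**(iv)** *If $T_E<\infty$, then $\Psi(T_E)=\infty$.*

### Previous results

For $k>\max\{5,15/(5+\gamma)\}$, parts (i)–(iii) are the main theorem of Henderson, Snelson and Tarfulea [HST20, Theorem 1.2], where the exponents may also depend on the data. We have corrected two slips in their statement. The initial term in (1.2) is printed there with the opposite sign. The derivative bounds are printed on $[0,\bar T]$, which is impossible for discontinuous data.

Their statement also allows $\bar T=T_E$, with exponents depending on $\Psi(\bar T)$. To cover this case we include (iv), which is their Theorem 1.3. We do not treat uniqueness, for which see [HST20, W].

The proof in [HST20] rests on four earlier papers:

- Sobolev well-posedness, a continuation criterion and probabilistic lower bounds from [HST19];
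- the kinetic De Giorgi Hölder estimate of [GIMV];
- the anisotropic change of variables of [CSS];
- the Schauder estimates and bootstrap of [HS].

Snelson and Taylor [ST] follow the same plan for hard potentials, with lower bounds proved by barriers. The most economical related construction we know is that of Golding and Henderson [GH], for the Landau–Fermi–Dirac equation on the torus with rapidly decaying data. They build a weak solution first and so avoid high-order Sobolev spaces. They then obtain smoothness by quoting linear kinetic regularity theory.

### What is new

We do not treat $a$ as an arbitrary measurable coefficient. We use the fact that it is a velocity average of the solution.

A kinetic cylinder of radius $r$ has duration $r^2$ and spatial width $r^3$. As $v$ varies, the cylinders ending at a fixed $(t,x)$ fill a cone of size $r^2$. On this cone, the averaging lemma says that a spatial shift of size $r^3$ changes $a$ by $(r^3/r^2)^\theta=r^\theta$ in the mean. So at *every* $(t,x)$ we can freeze the coefficient for *most* $v$. This suffices to prove that $a$, an integral over $v$, is Hölder continuous. The same freezing formula then gives all further regularity.

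The ellipticity constants enter only through polynomial factors and never affect an exponent. This removes the change of variables and gives the range $k>5+\gamma$. The range is sharp, since $\operatorname{tr}a^g\equiv\infty$ for $g=\langle v\rangle^{-5-\gamma}$.

For (i)–(iii), the only PDE result we quote is the solvability of a linear equation with smooth coefficients. For (iv) with $\gamma>-2$ we follow [CSS] and also quote a linear $L^2$–$L^\infty$ bound.

Several devices are borrowed. The upper barrier is from [HST20]. The order of the positivity steps is from [HST19]; see also [ST, GH]. Delayed mollification is as in [CKN], and compactness by averaging is as in [L]. Littlewood–Paley blocks with coefficients frozen along characteristics were used in [HWZ], where the coefficients are assumed Hölder continuous.

## 2. Coefficients and averages

From now on we replace $k$ by $\min\{k,5\}$. Higher weights are recovered from (3.2) below. In any dimension, $\chi$ denotes a smooth radial cutoff with $1_{B_1}\le\chi\le1_{B_2}$.

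**Lemma 1.** *We have*
$$
|a^g|\le C\langle v\rangle^{(\gamma+2)_+}\|g\|_k,\qquad |\nabla a^g|+|b^g|\le C\langle v\rangle\|g\|_k,\qquad |c^g|\le C\|g\|_k.\tag{2.1}
$$
*There is $\kappa\in(0,1]$ such that, for all $R\ge1$,*
$$
\langle v\rangle^{-2}|a^g(v)|\le CR^{-\kappa}\|g\|_k+CR^2\int_{B_R}|g|.\tag{2.2}
$$
*If $g\ge\delta1_{B_\rho(v_0)}$ and $|v_0|\le V_0$, then for some $\lambda=\lambda(\gamma,\delta,\rho,V_0)>0$,*
$$
a^g(v)e\cdot e\ge\lambda\langle v\rangle^\gamma\big(|e|^2+|(v-v_0)\times e|^2\big).\tag{2.3}
$$

*Proof.* For $-3<s<k-3$ we have $\int|v-w|^s\langle w\rangle^{-k}dw\le C\langle v\rangle^{s_+}$. If $s\ge0$, this follows from $|v-w|\le\langle v\rangle\langle w\rangle$. If $s<0$, the integrand is at most $|w|^s\langle w\rangle^{-k}+|v-w|^s\langle v-w\rangle^{-k}$. This gives (2.1).

Choose $\kappa$ with $k-\kappa>5+\gamma$. In the integral defining $a^g$, the region $|w|>R$ contributes at most $C\langle v\rangle^2R^{-\kappa}\|g\|_k$, by (2.1) with exponent $k-\kappa$. The region $|v-w|<1/R$ contributes at most $CR^{-2}\|g\|_k$. Elsewhere the kernel is at most $C\langle v\rangle^2R^2$. This gives (2.2).

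Finally, $a^ge\cdot e=a_\gamma\int|v-w|^\gamma|(v-w)\times e|^2g(w)\,dw$. On $B_\rho(v_0)$ the first factor is at least $C^{-1}\langle v\rangle^\gamma$, and the second has mean $|(v-v_0)\times e|^2+\frac25\rho^2|e|^2$. ∎

The next lemma is a non-sharp form of the averaging lemma of [GLPS, DL].

**Lemma 2.** *Let $U\subset\mathbb R^4$ be open and $R\ge1$. Suppose that $YF=\sum_{|\nu|\le2}\partial_v^\nu G_\nu$ in $U\times B_R$, with $|F|,|G_\nu|\le1$. Then for $\Theta\in C_c^\infty(U)$ and $\varphi\in C_c^\infty(B_R)$,*
$$
\Big\|\Theta\int F\varphi\,dv\Big\|_{H^{1/7}(\mathbb R^4)}\le C_\Theta R^4\|\varphi\|_{C^2}.
$$

*Proof.* Replace $F$ by $\Theta F$, absorbing $FY\Theta$ into $G_0$. All functions then have norm at most $C_\Theta R^{5/2}$ in $L^2(\mathbb R^4\times B_R)$. Take the Fourier transform in $(t,x)$, with dual variable $\zeta=(\xi_0,\xi)$. We get $ip\hat F=\sum\partial_v^\nu\hat G_\nu$, where $p=\xi_0+v\cdot\xi$.

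Frequencies $|\zeta|\le1$ are handled by Cauchy–Schwarz. For $|\zeta|>1$, put $\varepsilon=|\zeta|^{-2/7}$ and split $\varphi$ using $\chi(p/(\varepsilon|\zeta|))$. The set $\{v\in B_R:|p|\le2\varepsilon|\zeta|\}$ has measure at most $CR^3\varepsilon$. Indeed, if it is nonempty and $\varepsilon\le1/4$, then $|\xi|\ge|\zeta|/(4R)$, so it lies in a slab of width $16R\varepsilon$. In the other part, divide the equation by $p$ and integrate by parts. This gives
$$
\Big|\int\hat F\varphi\,dv\Big|\le CR^{3/2}\|\varphi\|_{C^2}\Big(\varepsilon^{1/2}\|\hat F\|_{L^2(B_R)}+\varepsilon^{-3}|\zeta|^{-1}\sum\|\hat G_\nu\|_{L^2(B_R)}\Big).
$$
Both coefficients in the bracket equal $|\zeta|^{-1/7}$. Apply Plancherel's theorem. ∎

## 3. Weak solutions

### Three barriers

In this subsection $a\ge0$ is any matrix field, $L=Y-a:D^2$, and $s=t-t_0\in[0,\sigma]$. Functions are continuous, with continuous derivatives $Y$, $\nabla$ and $D^2$.

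We use the following maximum principle. If $W\le0$ at $s=0$, the set $\{W>0\}$ is bounded, and $LW\le CW$ on that set, then $W\le0$. To see this, consider a positive maximum of $e^{-(C+1)s}W$.

**Lemma 3.**

**(a) Decay.** *Suppose $u$ is bounded, $u(t_0)\ge0$ and $Lu=cu$, where $0\le c\le\Lambda$ and $\operatorname{tr}a\le\Lambda\langle v\rangle^2$. Then $u\ge0$, and $\|u(t)\|_m\le e^{C_m\Lambda s}\|u(t_0)\|_m$ for all $m\ge0$.*

*In (b) and (c), suppose that $u\ge0$ and $Lu\ge0$.*

**(b) Free flight.** *Suppose $u(t_0)\ge\delta$ on $B_\rho(x_0)\times B_V(v_0)$. Suppose also that $\operatorname{tr}a\le A$ for $v\in B_V(v_0)$, and that*
$$8A\sigma(\sigma^2\rho^{-2}+V^{-2})\le1.$$
*Then $u\ge\delta/4$ wherever $|x-x_0-sv|\le\rho/2$ and $|v-v_0|\le V/2$.*

**(c) Steering.** *Let $X(t)$ be a $C^2$ curve with $|X''|\le A$. Suppose that $a\ge\lambda I$ and $\operatorname{tr}a\le A$ in the tube $\{|x-X|<\rho,\ |v-X'|<\rho\}$, where $\lambda>0$. If $u\ge\delta$ on the initial section of the tube, then $u(t,X(t),X'(t))\ge\delta e^{-\mu s}$, with $\mu=\mu(\rho,\lambda,A)$.*

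*Proof.* (a) For large $C_m$ and $C'$, the functions
$$h=e^{C_m\Lambda s}\|u(t_0)\|_m\langle v\rangle^{-m},\qquad Z=e^{C's}(1+|x|^2+|v|^2)$$
are supersolutions of $L-c$. Apply the maximum principle to $u-h-\varepsilon Z$ and to $-u-\varepsilon Z$, and let $\varepsilon\to0$.

(b) The function
$$h=\delta\Big(1-\frac{|x-x_0-sv|^2}{\rho^2}-\frac{|v-v_0|^2}{V^2}-\frac s{4\sigma}\Big)$$
satisfies $Lh/\delta=2(s^2\rho^{-2}+V^{-2})\operatorname{tr}a-1/(4\sigma)\le0$ where $h>0$. Hence $u\ge h$.

(c) For $N\geq1$ put
$$p=N(x-X),\qquad q=v-X'-p,\qquad H=\rho^2/4-|p|^2-|q|^2 .$$
The set $\{H>0\}$ lies in the tube. Choose $N$ with $N\rho^2/2\ge(\rho+2)A$. On that set,
$$LH=2N(|q|^2-|p|^2)+2q\cdot X''+2\operatorname{tr}a\le2NH+4N|q|^2,$$
and therefore
$$L(H^3)=3H^2LH-24H\,aq\cdot q\le6NH^3+12H|q|^2(NH-2\lambda).$$
The last term is nonpositive if $NH\le2\lambda$, and is at most $3\rho^2N^2H^3/(2\lambda)$ otherwise. Thus $L(H^3)\le\mu H^3$, and so $u\ge\delta e^{-\mu s}(4H/\rho^2)^3$. ∎

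### The construction

We call $f\ge0$ a *weak solution* on $[0,T]$ if it is bounded and weak-$*$ continuous in time with values in $L^{\infty,k}(\mathbb R^6)$, satisfies the last form of (1.1) in distributions, and obeys
$$
\operatorname*{ess\,inf}_{[\tau,T]\times\mathbb R^3\times B_V}f>0\qquad\text{for all }\tau\in(0,T),\ V>0.\tag{3.1}
$$

**Proposition 4.** *There is a weak solution with $f(0)=f_{\rm in}$ on $[0,T]$, where $T=1/(C_0K)$ and $C_0=C_0(\gamma,k)$. It satisfies*
$$\|f(t)\|_m\le C(\gamma,k,m)\|f_{\rm in}\|_m\qquad\text{for all }m\ge0.\tag{3.2}$$
*If $f_{\rm in}$ has a positive lower bound on each set $\mathbb R^3\times B_V$, then (3.1) also holds with $\tau=0$.*

*Proof.* **Step 1: approximation.** We use the following textbook fact, which is the Feynman–Kac formula [K, §2.9]. If $a,c,u_0$ are smooth and bounded together with all their derivatives, and $a\ge\varepsilon I$, then $Lu=cu$, $u(0)=u_0$ has a bounded solution of class $C^1_t\cap C^2_{x,v}$ on any finite time interval.

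Let $\varrho_\varepsilon\ge0$ be a mollifier supported in $\{\varepsilon<t<2\varepsilon,\ |x|+|v|<\varepsilon\}$. Let $f_\varepsilon(0)$ be a mollification of $f_{\rm in}$ at scale $\varepsilon$, and solve
$$
Yf_\varepsilon=a_\varepsilon:D^2f_\varepsilon+c^{g_\varepsilon}f_\varepsilon,\qquad g_\varepsilon=\varrho_\varepsilon*(1_{t\ge0}f_\varepsilon),\qquad a_\varepsilon=\chi(\varepsilon v)a^{g_\varepsilon}+\varepsilon I .
$$
The coefficients up to time $(j+1)\varepsilon$ depend only on $f_\varepsilon$ up to time $j\varepsilon$. So this is a succession of linear problems of the above type.

Let $\varepsilon$ be small, and suppose that $f_\varepsilon\ge0$ and $\|f_\varepsilon\|_k\le3K$ up to time $j\varepsilon$. By (2.1), Lemma 3(a) applies up to time $(j+1)\varepsilon$ with $\Lambda=CK$. It gives $f_\varepsilon\ge0$ and $\|f_\varepsilon(t)\|_k\le2Ke^{CKt}\le3K$, provided $t\le T=1/(C_0K)$. By induction these bounds hold on $[0,T]$. Lemma 3(a) then gives (3.2) for $f_\varepsilon$.

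**Step 2: positivity.** We write $f_\varepsilon\gtrsim1$ for a positive lower bound valid for all small $\varepsilon$, uniformly in $\varepsilon$ and in the spatial base points.

*Claim.* Suppose $f_\varepsilon(t_0)\gtrsim1$ on $B_\rho(x_0)\times B_\rho(v_0)$, with $|v_0|\le V_0$. Then for every sufficiently small $\sigma>0$ and every $V$, we have $f_\varepsilon(t_0+\sigma)\gtrsim1$ on $B_{\rho/20}(x_0)\times B_V$.

For small $\sigma$, Lemma 3(b) gives $f_\varepsilon\gtrsim1$ on $[t_0,t_0+\sigma]\times B_{\rho/4}(x_0)\times B_{\rho/4}(v_0)$. Hence $g_\varepsilon\gtrsim1$ on $[t_0+\sigma/2,t_0+\sigma]\times B_{\rho/5}(x_0)\times B_{\rho/5}(v_0)$. By (2.3), $a_\varepsilon$ is uniformly elliptic for these $(t,x)$ and for $v$ in any fixed bounded set.

Given $(x,v)\in B_{\rho/20}(x_0)\times B_V$, choose a curve $X$ in $B_{\rho/10}(x_0)$ such that $(X,X')$ goes from $(x_0,v_0)$ to $(x,v)$ during $[t_0+\sigma/2,t_0+\sigma]$. For instance, take the affine path and correct its derivative near both ends. The bounds on $X'$ and $X''$ depend only on $\rho,\sigma,V_0,V$. Lemma 3(c), with radius $\rho/10$, proves the claim.

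Now fix $x$, and take $(x_*,v_*)$ from the hypothesis on $f_{\rm in}$. We make four moves. The first three can be made in an arbitrarily short time, independent of $x$.

1. The claim gives $f_\varepsilon\gtrsim1$ on $B_\rho(x_*)\times B_V$ for every $V$, where $\rho=r_0/40$.
2. Apply Lemma 3(b) for a time $\sigma$, with centre $(x_*,v_1)$, where $v_1=(x-x_*)/\sigma$, and with $V=\rho/\sigma$. Here $A\le C\sigma^{-2}$, so its hypothesis holds for small $\sigma$. We obtain $f_\varepsilon\gtrsim1$ on $B_{\rho/4}(x)\times B_{\rho/4}(v_1)$.
3. Apply the claim again. Since $x$ is arbitrary, $f_\varepsilon\gtrsim1$ on $\mathbb R^3\times B_V$ for every $V$.
4. Apply Lemma 3(b) up to time $T$, with arbitrary $x_0$, with $v_0=0$, and with $\rho=V$ large. Its hypothesis holds because $A\le CV^{(\gamma+2)_+}=o(V^2)$.

This proves (3.1) for $f_\varepsilon$, uniformly for small $\varepsilon$. Move 4 alone gives the assertion for $\tau=0$.

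**Step 3: the limit.** For $|v|<1/\varepsilon$,
$$Yf_\varepsilon=\partial_{ij}(a_{\varepsilon,ij}f_\varepsilon)+2\nabla\cdot(b^{g_\varepsilon}f_\varepsilon).$$
So the pairings of $f_\varepsilon(t)$ with a test function are uniformly Lipschitz in $t$. Along a subsequence, $f_\varepsilon(t)\rightharpoonup f(t)$ weak-$*$ for every $t$, and $f$ is weak-$*$ continuous.

By Lemma 2 and Rellich's theorem, $\int f_\varepsilon\varphi\,dv\to\int f\varphi\,dv$ in $L^1_{\rm loc}$ for $\varphi\in C_c^\infty$. By density this holds for all $\varphi\in L^1(\langle w\rangle^{-k}dw)$, and in particular for the kernels defining $a$ and $b$ at a fixed $v$. Dominated convergence gives $a^{f_\varepsilon}\to a^f$ and $b^{f_\varepsilon}\to b^f$ in $L^1_{\rm loc}$. The same follows for their mollifications $a^{g_\varepsilon}$ and $b^{g_\varepsilon}$. The equation and all the bounds therefore pass to the limit. ∎

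## 4. Regularity of weak solutions

Let $f$ be any weak solution on $[0,T]$. Choose a Borel representative satisfying its upper and lower bounds everywhere, for example the upper limit of a sequence of mollifications in $(x,v)$.

Let $0<\tau\le\min\{1,T\}$. Constants $C$ may now depend on $f$ and $\tau$. Exponents $n$ may change from line to line. They depend only on $\gamma$, $k$ and the regularity or decay indices involved, **never on $f$ or $\tau$**.

Since $k>2$, the functions $f,vf,af,bf$ are bounded. By Lemma 1 and (3.1),
$$
C^{-1}\langle v\rangle^{-3}I\le a\le C\langle v\rangle^3I\qquad\text{for }t\ge\tau/2.\tag{4.1}
$$

### 4.1 The oscillation of $a$ on a cone

Define the bounded function
$$\omega_h(t,x)=\sup_v\,\langle v\rangle^{-2}|a(t,x+h,v)-a(t,x,v)| .$$

**Lemma 5.** *There is $\theta=\theta(\gamma,k)\in(0,1)$ such that, for all $t,x,h$, all $R\ge1$ and all $0<\ell\le\min\{1,t/3\}$,*
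$$
\int_\ell^{2\ell}\!\!\int_{B_R}\omega_h(t-s,x-sv)\,dv\,ds\le CR^3\,\ell\,(|h|/\ell)^\theta .
$$

*Proof.* Substitute $x'=x-sv$. The left side is at most $\ell^{-3}$ times the integral of $\omega_h$ over $(t-2\ell,t-\ell)\times B_{2R\ell}(x)$. This set is covered by $CR^3$ sets of the form $Z=(t-2\ell,t-\ell)\times B_\ell(x_1)$. It suffices to bound the mean of $\omega_h$ over $Z$ by $C(|h|/\ell)^\theta$. We may assume $0<|h|\le\ell$.

The function $F(s,y,v)=f(t+\ell s,x_1+\ell y,v)$ satisfies (1.1) for $-3<s<0$, with the right side multiplied by $\ell\le1$. So Lemma 2 applies to it with constants independent of $\ell$.

For $N\geq1$, let $f_N$ be the mollification of $f$ in $v$ at scale $1/N$. For $w\in B_N$, the function $f_N(\cdot,\cdot,w)$ is a velocity average whose weight is supported in $B_{2N}$ and has $C^2$ norm at most $CN^5$. Hence
$$
\frac1{|Z|}\int_Z|f_N(t',x'+h,w)-f_N(t',x',w)|\,dx'dt'\le CN^9(|h|/\ell)^{1/7}.
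$$
The gradient bound in (2.1) gives $|a^f-a^{f_N}|\le C\langle v\rangle/N$. Applying (2.2), with radius $N$, to the increment of $f_N$, we obtain
$$
\frac1{|Z|}\int_Z\omega_h\le CN^{-\kappa}+CN^{14}(|h|/\ell)^{1/7}.
$$
Choose $N$ to make the two terms equal. ∎

### 4.2 Dyadic blocks

For $0<r\le1$, let $\Pi_r$ be the Fourier multiplier $\chi(r^3\xi,r\eta)$ in $(x,v)$, and let $\Delta_r=\Pi_{r/2}-\Pi_r$. Then $u=\Pi_1u+\sum_{j\ge0}\Delta_{2^{-j}}u$, and
$$
\Delta_ru(x,v)=\iint u(x+r^3y,v+rw)\,\psi(y,w)\,dy\,dw,\qquad \hat\psi\in C_c^\infty(\mathbb R^6\setminus\{0\}).
$$
These operators preserve bounds by powers of $\langle v\rangle$, uniformly in $r$. Moreover $\Delta_ra=a^{\Delta_rf}$ and $\Delta_rc=c^{\Delta_rf}$.

The *order* of $\partial=\partial_x^\mu\partial_v^\nu$ is $d=3|\mu|+|\nu|$. Since $\Delta_r=\Pi_{r/4}\Delta_r$, we have Bernstein's inequality
$$\|\partial\Delta_ru\|_m\le Cr^{-d}\|\Delta_ru\|_m\qquad(m\in\mathbb R).\tag{4.2}$$

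For $\sigma\ge0$, we write $u\in\mathcal C^\sigma$ if there is $n$ such that, for every $\tau$,
$$|u|+\sup_{0<r\le1}r^{-\sigma}|\Delta_ru|\le C\langle v\rangle^n\qquad\text{on }[\tau,T]\times\mathbb R^6 .$$
If $\sigma>0$, we take the representative of $u$ that is continuous in $(x,v)$. By (4.2), its derivatives of order less than $\sigma$ are continuous in $(x,v)$ and bounded by $C\langle v\rangle^n$.

Suppose $\sigma$ is zero or not an integer. Let $P_u(y,w)$ be the sum of the Taylor terms of order less than $\sigma$ of $(y,w)\mapsto u(t,x+r^3y,v+rw)$ at the origin, with $P_u=0$ if $\sigma=0$. Then
$$
|u(t,x+r^3y,v+rw)-P_u(y,w)|\le C\langle v\rangle^n\langle y,w\rangle^n\,r^\sigma.\tag{4.3}
$$
For $\sigma>0$ this is checked on each block $\Delta_\lambda u$, $\lambda=2^{-j}$, using (4.2) and omitting the polynomial weights. If $\lambda\le r$, bounding each term separately gives $\lambda^\sigma(r/\lambda)^{\lfloor\sigma\rfloor}$. If $\lambda>r$, Taylor's formula gives $\lambda^\sigma(r/\lambda)^{\lfloor\sigma\rfloor+1}$. The latter bound, with $\lambda=1$, also holds for $\Pi_1u$. Both geometric series sum to at most $Cr^\sigma$.

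### 4.3 Freezing the coefficient along a characteristic

Fix $(t,x,v)$ with $t\ge\tau$, and fix $r\in(0,1]$. For $0\le s\le S:=\tau/(2r^2)$ set
$$
\tilde g(s,y,w)=g(t-r^2s,\ x-r^2sv+r^3y,\ v+rw),\qquad A(s)=\tilde a(s,0,0).
$$
The matrix $A$ need only be measurable in $s$. We write $O(r^\sigma)$ for any quantity bounded by $C\langle v\rangle^n\langle s,y,w\rangle^nr^\sigma$.

**Lemma 6.** *There is a function $\Gamma(s,y,w)$, orthogonal for each $s$ to all polynomials in $(y,w)$, such that for every $N$*
$$
|\Gamma|+|\nabla_w\Gamma|+|D_w^2\Gamma|\le C\langle v\rangle^n\langle s,y,w\rangle^{-N}\tag{4.4}
$$
*and*
$$
\Delta_rf(t,x,v)=\int_0^S\!\!\iint\tilde f\,E\,dy\,dw\,ds+O(r^N),\qquad E=(\tilde a-A):D_w^2\Gamma-2r\,\tilde b\cdot\nabla_w\Gamma.\tag{4.5}
$$

*Proof.* Let $\Gamma(s,y,w)=G(s,y+sw,w)$, where
$$
\hat G(s,\xi,\eta)=\hat\psi(\xi,\eta)\,e^{-Q},\qquad Q=\int_0^sA(s')(\eta+s'\xi)\cdot(\eta+s'\xi)\,ds' .
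$$
Then $\partial_s\Gamma=w\cdot\nabla_y\Gamma+A:D_w^2\Gamma$ and $\Gamma(0)=\psi$. Since $\hat G$ vanishes near the origin, all moments of $\Gamma(s)$ vanish.

Let $\Lambda=C\langle v\rangle^3$, as in (4.1). We have
$$\int_0^s|\eta+s'\xi|^2ds'=s|\eta+s\xi/2|^2+s^3|\xi|^2/12 .$$
So on the support of $\hat\psi$ we have $Q\ge s/(C\Lambda)$ for $s\ge1$, while $Q\geq0$ always. The derivatives of $Q$ in $(\xi,\eta)$ are at most $C\Lambda\langle s\rangle^3$ there. Thus each derivative of $\hat G$ in $(\xi,\eta)$ is bounded by $C\Lambda^n\langle s\rangle^{-N}$, for every $N$, and has fixed compact support. Fourier inversion gives (4.4), since the shear $y\mapsto y+sw$ costs only powers of $\langle s\rangle$.

The rescaled equation is
$$(-\partial_s+w\cdot\nabla_y)\tilde f=\partial_{w_i}\partial_{w_j}(\tilde a_{ij}\tilde f)+2r\nabla_w\cdot(\tilde b\tilde f).$$
The function $\Gamma$ is Lipschitz in $s$ with values in the Schwartz class, so we may test against it. This gives $\frac d{ds}\iint\tilde f\,\Gamma=-\iint\tilde fE$. At $s=0$, the pairing $\iint\tilde f\,\Gamma$ equals $\Delta_rf(t,x,v)$. At $s=S$ it is $O(r^N)$, by (4.4). ∎

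We use (4.5) twice, first integrated in $v$ and then pointwise.

**Proposition 7.** *We have $a\in\mathcal C^\alpha$ for some $\alpha=\alpha(\gamma,k)\in(0,1)$.*

*Proof.* By (2.1),
$$|\tilde a-A|\le\langle v\rangle^2\,\omega_{r^3y}(t-r^2s,x-r^2sv)+O(r).$$
Insert this in (4.5), use the boundedness of $f$, and integrate over $v\in B_R$, where $R\geq1$:
$$
\int_{B_R}|\Delta_rf(t,x,v)|\,dv\le CR^n\Big(r+\int_{\mathbb R^3}\!\int_0^S\!\!\int_{B_R}\frac{\omega_{r^3y}(t-r^2s,x-r^2sv)}{\langle s\rangle^2\langle y\rangle^5}\,dv\,ds\,dy\Big).
$$
Split $(0,S)$ into intervals $(\lambda,2\lambda)$ with $\lambda=2^{-j}S$, $j\geq1$. On each, apply Lemma 5 with $\ell=r^2\lambda$ and $h=r^3y$. The triple integral is at most
$$
CR^3\sum_\lambda\frac{\lambda}{\langle\lambda\rangle^2}\int_{\mathbb R^3}\Big(\frac{r|y|}\lambda\Big)^\theta\frac{dy}{\langle y\rangle^5}\le CR^3r^\theta .
$$
Since $\|\Delta_rf\|_k\le C$, inequality (2.2) now gives
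$$\langle v\rangle^{-2}|\Delta_ra(t,x,v)|\le CR^{-\kappa}+CR^nr^\theta$$
at every point with $t\geq\tau$. Take $R=r^{-\theta/(n+\kappa)}$. ∎

**Proposition 8.** *Let $\beta\geq0$ be zero or not an integer. If $a,c\in\mathcal C^\beta$, then $f\in\mathcal C^{2+\beta}$.*

*Proof.* Decrease $\alpha$ so that it is irrational. We know that $f\in\mathcal C^0$. It therefore suffices to show that $f\in\mathcal C^\sigma$ implies $f\in\mathcal C^{\min\{\sigma+\alpha,\,2+\beta\}}$ for $\sigma=0,\alpha,2\alpha,\dots$.

For each $s$, let $P,P_a,P_c$ be the polynomials in (4.3) for $\tilde f,\tilde a,\tilde c$, with exponents $\sigma,\beta,\beta$ respectively. Then $\tilde f-P=O(r^\sigma)$. Proposition 7 gives $\tilde a-A=O(r^\alpha)$. By (4.4),
$$\int_0^S\!\!\iint(\tilde f-P)E=O(r^{\sigma+\alpha}).$$

For the remaining term, integrate by parts in $w$, using $\partial_{w_j}\tilde a_{ij}=-r\tilde b_i$ and $\nabla_w\cdot\tilde b=r\tilde c$. Then use the orthogonality of $\Gamma$ to polynomials:
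$$
\iint PE=\iint\Gamma\big[(\tilde a-A):D_w^2P+r^2\tilde cP\big]=\iint\Gamma\big[(\tilde a-P_a):D_w^2P+r^2(\tilde c-P_c)P\big].
$$
Each power of $w$ in $P$ carries a factor $r$, so $P=O(1)$ and $D_w^2P=O(r^2)$. The last bracket is therefore $O(r^{2+\beta})$. By (4.4) and (4.5), $\Delta_rf=O(r^{\sigma+\alpha})+O(r^{2+\beta})$. ∎

### 4.4 Two consequences of $f\in\mathcal C^\sigma$

First, we can trade regularity for decay. Suppose $\|f(t)\|_m\le C$. Interpolating between $|\Delta_rf|\le C\langle v\rangle^nr^\sigma$ and $|\Delta_rf|\le C\langle v\rangle^{-m}$ gives, for $t\geq\tau$,
$$
\|\Delta_rf(t)\|_{(1-\vartheta)m-\vartheta n}\le Cr^{\vartheta\sigma}\qquad(0<\vartheta<1).\tag{4.6}
$$
By (2.1), it follows that
$$
a,c\in\mathcal C^{\vartheta\sigma}\qquad\text{whenever }(1-\vartheta)m-\vartheta n>5+\gamma.\tag{4.7}
$$

Second, we get continuity in time. Let $\partial$ have order $d<\sigma$. Then $|\partial\Delta_rf|\le C\langle v\rangle^nr^{\sigma-d}$. Since $f,vf,af,bf$ are bounded, (1.1) also gives $|\nabla_{t,x,v}\,\partial\Delta_rf|\le Cr^{-3-d}$, and $\partial\Pi_1f$ is Lipschitz. Use the better of the two bounds on each block and sum. For points $z=(t,x,v)$ and $z'$ with $t,t'\geq\tau$ and $|z-z'|\le1$, we obtain
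$$
|\partial f(z)-\partial f(z')|\le C\langle v\rangle^n|z-z'|^{(\sigma-d)/(\sigma+3)}.\tag{4.8}
$$

## 5. Proof of (i)–(iii)

### Part (i)

Let $f$ be given by Proposition 4. The weighted bound is (3.2). Proposition 8 with $\beta=0$ gives $f\in\mathcal C^2$. By (4.7), with $m=k$ and $\vartheta$ small, $a,c\in\mathcal C^\beta$ for some $\beta\in(0,1)$. A second application gives $f\in\mathcal C^{2+\beta}$.

By (4.8), $f,\nabla f,D^2f$ are locally Hölder continuous. So are $a$ and $c$: interpolate (4.8) for $f$ with the bound on $\|f\|_k$, and apply (2.1) to increments of $f$. Thus $Yf=a:D^2f+cf$ holds in distributions with a locally Hölder right side. It therefore holds pointwise, with $Yf$ the derivative along characteristics.

### Part (ii)

Let $\chi_R=\chi(v/R)$ for $R\ge1$. By (2.1),
$$|a:D^2\chi_R|+|b\cdot\nabla\chi_R|\le C,\qquad |a\nabla\chi_R|\le C\langle v\rangle.\tag{5.1}$$
Let $\Theta=\Theta_0(x)\chi_R(v)$, where $\Theta_0\geq0$ is a cutoff equal to $1$ near $K_x$. Multiply (1.1) by $2f\Theta$ and integrate:
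$$
2\int_\tau^T\!\!\int\Theta\,a\nabla f\cdot\nabla f\le\int\Theta f(\tau)^2+\int_\tau^T\!\!\int f^2\big(v\cdot\nabla_x\Theta+a:D^2\Theta-2b\cdot\nabla\Theta+c\,\Theta\big).
$$
Since $k>2$, the right side is bounded independently of $\tau$ and $R$. Also $|a\nabla f|^2\le|a|\,a\nabla f\cdot\nabla f$. Hence $J=a\nabla f+bf$ is locally square integrable up to $t=0$. For smooth compactly supported $\phi$, (1.2) now follows from the equation and weak-$*$ continuity.

Now let $k=5$. Then $|a|\le C\langle v\rangle^{\gamma+2}$. For $\gamma\ge-2$ this is (2.1). For $s=-\gamma-2\in(0,1]$, it follows from $\langle v\rangle^s\le|v-w|^s+\langle w\rangle^s$ and the convolution bound in the proof of Lemma 1. Consequently, on $[0,T]\times K_x\times\mathbb R^3$,
$$J\in L^{2,-1-\gamma/2},\qquad f\in L^\infty_tL^{2,-q},$$
and all the integrals in (1.2) converge absolutely for $\phi$ in the stated class.

Suppose first that such a $\phi$ has compact support. Mollification in $x$ commutes with $Y$ and $\nabla$, and produces a function in $H^1((0,T)\times\mathbb R^6)$. For this function (1.2) holds by density. Removing the mollification gives (1.2) for $\phi$.

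For general $\phi$, apply this to $\chi_R\phi$ and let $R\to\infty$. The only extra term is
$$
\int\phi\,J\cdot\nabla\chi_R=-\int f\big(\nabla\phi\cdot a\nabla\chi_R+\phi\,a:D^2\chi_R-2\phi\,b\cdot\nabla\chi_R\big).
$$
By (5.1), it is bounded by $C\int_{|v|\ge R}f\,(\langle v\rangle|\nabla\phi|+|\phi|)$. This tends to zero, since the integrand is integrable by Cauchy–Schwarz.

### Part (iii)

Set $T_1=T$, and restart Proposition 4 from $f(T_j)$ to reach
$$T_{j+1}=T_j+\frac1{C_0\|f(T_j)\|_k}.$$
By (3.1) and the last assertion of Proposition 4, the concatenation is a weak solution on each $[0,T_j]$. It is therefore classical, by the proof of (i). Let $T_E=\lim T_j$. If $T_E<\infty$, then $\|f(T_j)\|_k\to\infty$.

Suppose $f_{\rm in}\in L^{\infty,k_*}$ with $k_*\ge5$, and let $\bar T<T_E$. By (3.2), $\|f(t)\|_{k_*}$ is bounded on $[0,\bar T]$. We apply Section 4 with $k=5$.

Suppose $f\in\mathcal C^j$ for an integer $j\ge2$. If $k_*$ is large in terms of $j$ and $\gamma$, then (4.7) gives $a,c\in\mathcal C^{j-1/2}$, and Proposition 8 gives $f\in\mathcal C^{j+1}$. So any prescribed $\mathcal C^j$ is reached when $k_*$ is large enough.

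Now use (4.6) with $\vartheta=1/2$, together with (4.2) and (4.8). For $k_*$ large, all $(x,v)$-derivatives of $f$ up to any prescribed order are continuous and have any prescribed polynomial decay on $[\tau,\bar T]$. Time derivatives follow inductively from
$$\partial_tf=-v\cdot\nabla_xf+a^f:D^2f+c^ff,$$
the Leibniz rule and (2.1). Each one costs at most three orders in $(x,v)$ and two powers of $\langle v\rangle$. The required $k_*$ depends only on $\gamma,M,m$. ∎

## 6. Proof of (iv)

Suppose that $T_E$ and $\Psi(T_E)$ are finite. It suffices to prove that $|a|\le C\langle v\rangle^2$ and $c\le C$ on $[0,T_E)$. Lemma 3(a), started at $T_E/2$, then bounds $\|f(t)\|_k$, which is a contradiction. For $\gamma\le-2$, both bounds follow from Hölder's inequality.

Let $\gamma>-2$. Fix $T'\in(T_E/2,T_E)$ and put $M=1+\sup_{t\le T'}\|f(t)\|_0$. The constants below do not depend on $T'$. For $t\le T'$,
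$$
|a|\le C\langle v\rangle^{\gamma+2},\qquad c\le CM^{-\gamma/3},\qquad |b|\le C\langle v\rangle^{1+\gamma}M^{-\gamma/6}.\tag{6.1}
$$
The first bound is immediate. For the second, split the integral at $|v-w|=M^{-1/3}$. The third follows from the second by Cauchy–Schwarz, because
$$|v-w|^{1+\gamma}\le C\langle v\rangle^{1+\gamma}\langle w\rangle\big(1+|v-w|^{\gamma/2}\big).$$

It remains to bound $M$. We use the scaling argument of [CSS] and the following linear estimate [GIMV, Section 3].

> Let $u\ge0$ be a continuous weak subsolution of $Yu=\nabla\cdot(A\nabla u)+B\cdot\nabla u$ in $Q_1=(-1,0]\times B_1\times B_1$, where $A,B$ are measurable, $\Lambda^{-1}I\le A\le\Lambda I$ and $|B|\le\Lambda$. Then $u(0)\le C(\Lambda)\|u\|_{L^2(Q_1)}$.

Apply move 4 from the proof of Proposition 4 to $f$ itself, using (6.1). This gives a positive lower bound on $[T_E/4,T_E)\times\mathbb R^3\times B_1$. For these times,
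$$
C^{-1}\langle v\rangle^\gamma(|e|^2+|v\times e|^2)\le ae\cdot e\le C\langle v\rangle^\gamma(|e|^2+|v\times e|^2).\tag{6.2}
$$
The lower bound is (2.3). The upper bound follows from
$$|v-w|^\gamma|(v-w)\times e|^2\le C\langle v\rangle^\gamma\big(|v\times e|^2+\langle w\rangle^2|e|^2\big).$$
This is clear if $|v-w|\ge\langle v\rangle/2$. Otherwise $\langle w\rangle\ge\langle v\rangle/2$, and the left side is at most $\langle v\rangle^{\gamma+2}|e|^2$.

Fix $(t_0,x_0,v_0)$ with $T_E/2\le t_0\le T'$. Let $\Sigma$ act as $\langle v_0\rangle^{-1}$ along $v_0$ and as the identity on $v_0^\perp$. Put
$$\rho^2=\min\{1,T_E/4\}\,M^{\gamma/3},\qquad \ell=\rho^2\langle v_0\rangle^{-2-\gamma},$$
$$u(s,y,w)=f(t_0+\ell s,\ x_0+\ell sv_0+\ell\rho\Sigma y,\ v_0+\rho\Sigma w).$$
In $Q_1$, this function solves $Yu=\nabla\cdot(A\nabla u)+B\cdot\nabla u+\ell cu$, where
$$A=\langle v_0\rangle^{-2-\gamma}\,\Sigma^{-1}a\Sigma^{-1},\qquad B=\rho\langle v_0\rangle^{-2-\gamma}\,\Sigma^{-1}b .$$

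For $|v-v_0|\le1$, the quantity $|e|^2+|v\times e|^2$ is comparable to $|e|^2+|v_0\times e|^2=\langle v_0\rangle^2|\Sigma e|^2$. So $A$ is uniformly elliptic by (6.2), and $|B|+\ell c\le C$ by (6.1). Apply the quoted estimate to $e^{-Cs}u$:
$$
f(t_0,x_0,v_0)^2\le CM\sup_{s,y}\int_{B_1}u\,dw\le\frac{CM}{\rho^3\det\Sigma}\cdot\frac{\Psi(T_E)}{\langle v_0\rangle^2}\le CM^{1-\gamma/2}.
$$
Since $f$ is bounded on $[0,T_E/2]$, we get $M^2\le CM^{1-\gamma/2}$. As $\gamma>-2$, this bounds $M$ independently of $T'$. ∎
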